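\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\eop}{\ $\blacksquare$\medskip}

\begin{document}
\title[Invariants of $q$-commuting matrices]
{Invariants of $q$-commuting matrices\\ of arbitrary size.}
\author{Claude}
\date{Autonomous unpublished manuscript}

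\begin{abstract}
The reducedness problem for the ring of invariants of the commuting scheme
is considered for $q$-commuting matrices. For two or three matrices the ring
is shown to be reduced for every size and every $q$, and its basis, Hilbert
series and minimal generators are found. For four or more matrices it is
reduced for all sizes if and only if $q=1$ or $q$ is not a root of unity. In
particular, the invariants of $d$ anticommuting $n\times n$ matrices form a
reduced ring exactly when $d\le 3$ or $n=1$.
\end{abstract}
\maketitle

\section{Introduction}

The conjugation invariants of the scheme of $d$ commuting $n\times n$
matrices form a reduced ring, which is isomorphic to the ring of symmetric
functions of $n$ points of $\C^d$. This form of the Chevalley restriction
theorem has been proved in several ways. For $d=2$, W.~L.~Gan and
V.~Ginzburg \cite{GG} deduced it from the fact that the scheme of almost
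commuting pairs is a reduced complete intersection.

Two other proofs work for any $d$. M.~Domokos \cite{Dom} compared the
relations among multisymmetric polynomials with the trace identities of
matrices. F.~Vaccarino \cite{V1} used the determinant, regarded as a
multiplicative polynomial map in the sense of N.~Roby \cite{Ro}, to invert
the restriction to diagonal matrices. The corresponding problem for
reductive groups arises in the theory of the Hitchin map, see \cite{CN}.

Let us now replace the commutation relations by
\begin{equation}\label{rel}
X_iX_j=qX_jX_i,\qquad 1\le i<j\le d,
\end{equation}
where $q\in\C^*$, and denote by $D_n(d,q)$ the ring of $GL_n$-invariant
functions on the scheme of solutions of (\ref{rel}) in $n\times n$ matrices.
The underlying varieties have been studied for $d=2$. X.~Chen and W.~Wang
\cite{CW} described the irreducible components of the anticommuting variety
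($q=-1$) and its quotient by $GL_n$; the case of general $q$ is treated in
\cite{CL}. The coordinate ring of the quotient for anticommuting $6\times6$
matrices is the subject of the recent preprint \cite{six}. To our knowledge,
it has remained open whether $D_n(2,-1)$ is reduced for all $n$, and no
description of this ring for general $n$ has been available. The proofs
mentioned above do not carry over. The anticommuting variety has components
of different dimensions, and its points are in general not triangularizable.

Here we solve these problems. We prove that {\em the ring $D_n(d,q)$ is
reduced for all $n$ if and only if $d\le3$, or $q=1$, or $q$ is not a root
of unity.} In the reduced case we describe it explicitly. For example, if
$q$ has finite order $l\ge2$, then $D_n(2,q)$ is minimally generated by
\[
\tr X_1^j,\quad \tr X_2^j\quad(1\le j\le n),\qquad
\tr X_1^{l\alpha}X_2^{l\beta}\quad
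(\alpha,\beta\ge1,\ \ l\alpha+l\beta\le n),
\]
and its bigraded Hilbert series is the coefficient of $z^n$ in
\begin{equation}\label{hilb2}
\frac1{1-z}\ \prod_{j\ge1}\frac1{(1-zt_1^j)(1-zt_2^j)}\
\prod_{\alpha,\beta\ge1}\frac1{1-z^lt_1^{l\alpha}t_2^{l\beta}} .
\end{equation}

For $d\ge4$ the analogy with commuting matrices breaks down: we show that
$D_n(d,q)$ has nonzero nilpotent elements as soon as $n\ge2l-2$. For
anticommuting matrices this covers all $n\ge2$, so that the answer is known
for every pair $(d,n)$. For $d\ge4$ and $l\ge3$ we do not decide the finitely
many sizes $1<n<2l-2$.

The proof does not work with one size at a time. For a graded algebra $A$
there is a universal determinant of an element $a\in A$, in which the size
enters only through a power of the constant term $a_0$. An honest size $n$
is singled out by the requirement that there be no pole at $a_0=0$. In this
way the duals of the invariant rings of all sizes become the homogeneous
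components of a single commutative algebra $\cR$ of polynomial functions on
$A$. Reducedness for all $n$ then turns into the algebraic independence of
certain functions on the hyperplane $a_0=0$, and this can be checked by
computing a Jacobian at one point.

The idea of treating the size of matrices as a parameter is an old one, see
\cite{Ra,Fe,Del}. For a fixed $n$ our description of the dual space is a
variant of the theorem of Vaccarino \cite{V2} on multiplicative polynomial
maps. Comparing two rings along a divisor outside which they agree is a
standard device of invariant theory, see \cite{PV}.

The paper is arranged as follows. Section 2 recalls the fundamental theorems
on matrix invariants and extends them to algebras with relations. In section
3 we construct the algebra $\cR$, and in section 4 we derive from it a
reducedness criterion for quantum affine spaces with arbitrary parameters.
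The reducedness theorem is proved in section 5, and section 6 gives bases,
relations and generators. Nilpotent invariants are constructed in section 7.

We close the introduction with some conventions. The ground field is $\C$,
and $\N=\{0,1,\dots\}$. For a graded space $M=\bigoplus_{m\ge0}M_m$ with
finite-dimensional components we put
\[
\hat M=\prod_m M_m,\qquad M^\vee=\bigoplus_m M_m^* .
\]
A polynomial function on $\hat M$ is an element of $\Sym M^\vee$. Gradings
which come from that of $M$ are called {\em weights}; the word {\em degree}
is reserved for the degree of a polynomial function. For $\gamma\in\N^d$ we
write $|\gamma|=\sum\gamma_i$ and $\supp\gamma=\{i:\gamma_i\ne0\}$. The
standard basis of $\Z^d$ is $\epsilon_1,\dots,\epsilon_d$.

\section{Matrices of fixed size: the results of \cite{Pr,Ra} and their
extension to algebras with relations.}

Let $A=\bigoplus_{m\ge0}A_m$ be a graded associative algebra with $A_0=\C$,
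generated by finitely many elements of weight one, and let
$A_+=\bigoplus_{m>0}A_m$. We denote by $\Rep_nA$ the affine scheme of
homomorphisms from $A$ to $n\times n$ matrices, and by $\rho_n$ the universal
representation over its coordinate ring. Our object is the graded ring
\[
D_n(A)=\C[\Rep_nA]^{GL_n}.
\]

Let $[A,A]$ be the linear span of commutators. Put $H=A_+/[A,A]$ and
$S=\Sym H$, and let $p:A_+\to H$ be the projection. There is a homomorphism
\[
\pi_n:S\to D_n(A),\qquad p(b)\mapsto\tr\rho_n(b).
\]
For $b\in A_+$ define $e_k(b)\in S$ by
\begin{equation}\label{ek}
\sum_{k\ge0}e_k(b)t^k=\exp\sum_{j\ge1}\frac{(-1)^{j-1}}j\,p(b^j)\,t^j .
\end{equation}

\begin{theorem}\label{fft}\cite{Pr,Ra}
Let $A$ be a free algebra.
\begin{enumerate}
\item The map $\pi_n$ is surjective.
\item The $GL_n$-equivariant polynomial maps from $\Rep_nA$ to $n\times n$
matrices are spanned over $D_n(A)$ by the matrices $\rho_n(b)$, $b\in A$.
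\item The ideal $\ker\pi_n$ is generated by the elements $e_{n+1}(b)$,
$b\in A_+$.
\end{enumerate}
\end{theorem}

Assertion (3) is usually stated for the fundamental trace identity in $n+1$
arguments. That identity is the full polarization of $e_{n+1}$, so the two
forms are equivalent in characteristic zero.

\begin{proposition}\label{pres}
Assertions (1) and (3) of theorem \ref{fft} hold for every $A$.
\end{proposition}

\pf Write $A=T/I$ with $T$ free and $I\subset T_+$ a homogeneous ideal. The
ideal $\mathfrak i$ of $\Rep_nA$ in $\Rep_nT$ consists of the sums
$\sum_j\tr(\rho_n(r_j)C_j)$, where $r_j\in I$ and the $C_j$ are polynomial
matrix functions. Since $GL_n$ is reductive,
$D_n(A)=D_n(T)/\mathfrak i^{GL_n}$. If such a sum is invariant, averaging
allows us to take the $C_j$ equivariant. By assertion (2), the ideal
$\mathfrak i^{GL_n}$ is therefore generated by the traces $\tr\rho_n(r)$,
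$r\in I$. It remains to note that the space $H$ for $A$ is the quotient of
the space $H$ for $T$ by $p(I)$. \eop

\section{Determinants of arbitrary size and the algebra $\cR$.}

\subsection{The universal determinant.}

For $u$ in the group $1+\hat A_+$ put
\[
h(u)=p(\log u)\in\hat H,\qquad E(u)=\exp h(u)\in\hat S .
\]
The map $h$ is onto, since $\log$ is a bijection onto $\hat A_+$. By the
Campbell--Hausdorff formula $h(uu')=h(u)+h(u')$. Hence
\begin{equation}\label{mult}
E(uu')=E(u)E(u'),\qquad \pi_nE(u)=\det\rho_n(u).
\end{equation}
Formula (\ref{ek}) is the expansion of $E(1+tb)$.

Choose a homogeneous basis $\{p_\gamma\}$ of $H$, and let $h_\gamma$ be the
corresponding coordinates on $\hat H$. To $\lambda\in S^\vee$ we assign the
polynomial
\begin{equation}\label{Phi}
\Phi_\lambda=\lambda\Big(\exp\sum_\gamma h_\gamma p_\gamma\Big)
=\sum_\mu\lambda(p^\mu)\,\frac{h^\mu}{\mu!},
\end{equation}
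where $\mu$ runs over multi-indices. This is a linear bijection from
$S^\vee$ onto $\C[h_\gamma]$.

Let $\cO$ be the algebra of polynomial functions on $\hat A$, and let
$a_0\in\cO$ be the constant term of $a\in\hat A$. The expression
$a_0^{\nu}E(a/a_0)$ makes sense near $a=1$ for any complex $\nu$, and it is
multiplicative; it plays the role of a determinant of size $\nu$. We shall
need only integer values of $\nu$.

From now on we regard $h_\gamma$ as the function
$a\mapsto h_\gamma(h(a/a_0))$. It is an element of $\cO[a_0^{-1}]$ of degree
zero. Since $h$ is onto, $a_0$ and the $h_\gamma$ are algebraically
independent. Put
\[
\cU=\C[a_0,a_0^{-1}][h_\gamma]\subset\cO[a_0^{-1}],\qquad \cR=\cU\cap\cO .
\]
Both algebras are graded by degree, and $\cU_n=a_0^n\,\C[h_\gamma]$.

\subsection{Integer sizes and the absence of poles.}

\begin{theorem}\label{dual}
A functional $\lambda\in S^\vee$ factors through $\pi_n$ if and only if
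$a_0^n\Phi_\lambda\in\cO$. Thus the map
\[
D_n(A)^\vee\to\cR_n,\qquad
\lambda\mapsto\big(a\mapsto\lambda(\det\rho_n(a))\big),
\]
is an isomorphism.
\end{theorem}

\pf Put $F=a_0^n\Phi_\lambda$, so that $F(a)=a_0^n\lambda(E(a/a_0))$. If
$\lambda$ factors through $\pi_n$, then $F(a)=\lambda(\det\rho_n(a))$ by
(\ref{mult}), and this is a polynomial in $a$.

Conversely, let $F$ be a polynomial; it is homogeneous of degree $n$. For
$b\in A_+$ and $u\in1+\hat A_+$ the function
\[
F\big((1+tb)u\big)=\sum_kt^k\,\lambda\big(e_k(b)E(u)\big)
\]
has degree at most $n$ in $t$. Hence the functional
$\lambda'(s)=\lambda(e_{n+1}(b)s)$ vanishes on every $E(u)$. This means that
$\Phi_{\lambda'}=0$, so $\lambda'=0$. By proposition \ref{pres}, $\lambda$
vanishes on $\ker\pi_n$. \eop

\subsection{The nilradical.}

For $t\in\C^*$ let $a\mapsto t\cdot a$ be the automorphism of $A$ which
multiplies $A_m$ by $t^m$. For a finite-dimensional complex representation
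$\sigma$ of $A$ write
\[
\det\sigma(t\cdot a)=\sum_{m\ge0}F_{\sigma,m}(a)\,t^m .
\]
If $\dim\sigma=n$, then $F_{\sigma,m}\in\cR_n$ corresponds to evaluation at
$\sigma$ on the weight $m$ component of $D_n(A)$. Let $\cR'\subset\cR$ be the
subalgebra generated by the $F_{\sigma,m}$ with $\sigma$ irreducible.

\begin{proposition}\label{nil}
The subspace $\cR'_n\subset D_n(A)^\vee$ is the annihilator of the
nilradical. In particular, $D_n(A)$ is reduced if and only if
$\cR_n=\cR'_n$.
\end{proposition}

\pf The nilradical is a graded ideal. By the Nullstellensatz it consists of
the invariants which vanish at all complex points of $\Rep_nA$. Its
annihilator is therefore spanned by the $F_{\sigma,m}$ with $\dim\sigma=n$.
These lie in $\cR'_n$, because the determinant of a representation is the
product of the determinants of its composition factors.

Conversely, let $\sigma_1,\dots,\sigma_k$ be irreducible, of total dimension
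$n$. For $t_i\in\C^*$ and $\sigma(a)=\bigoplus_i\sigma_i(t_i\cdot a)$ we have
\[
F_{\sigma,m}=\sum_{m_1+\dots+m_k=m}\ \prod_i t_i^{m_i}F_{\sigma_i,m_i}.
\]
Varying the $t_i$, we see that each product $\prod_iF_{\sigma_i,m_i}$ lies in
the annihilator. \eop

\section{Quantum affine spaces and the reducedness criterion.}

In this section $A$ has generators $x_1,\dots,x_d$ and relations
\[
x_ix_j=q_{ij}x_jx_i,\qquad q_{ii}=q_{ij}q_{ji}=1 .
\]
The monomials $x^\gamma=x_1^{\gamma_1}\cdots x_d^{\gamma_d}$ form a basis of
$A$, and all the objects introduced above are $\N^d$-graded. We denote by
$\langle b\rangle_\gamma$ the coefficient of $x^\gamma$ in $b$, and we put
$X^\gamma=\rho_n(x^\gamma)$.

\subsection{Traces and irreducible representations.}

For $J\subset\{1,\dots,d\}$ put
\[
\Lambda_J=\Big\{\gamma\in\Z^J:\ \prod_{j\in J}q_{ij}^{\gamma_j}=1
\text{ for all }i\in J\Big\},
\]
and let $\cZ$ be the set of nonzero $\gamma\in\N^d$ such that
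$\gamma\in\Lambda_{\supp\gamma}$.

The space $[A,A]$ is spanned by the commutators $[x_i,x^\beta]$. Such a
commutator is a multiple of $x^{\beta+\epsilon_i}$, and it vanishes exactly
when $x_i$ commutes with $x^{\beta+\epsilon_i}$. Hence the elements
$p_\gamma=p(x^\gamma)$, $\gamma\in\cZ$, form a basis of $H$. For
$\gamma\in\cZ$ the functional $\langle\cdot\rangle_\gamma$ vanishes on
commutators, and
\begin{equation}\label{hgamma}
h_\gamma(a)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k\,a_0^k}\,
\big\langle(a-a_0)^k\big\rangle_\gamma .
\end{equation}

We call $J$ a {\em torsion set} if all $q_{ij}$ with $i,j\in J$ are roots of
unity. Let $\cZ_0$ be the set of $\gamma\in\cZ$ whose support is a torsion
set. The following lemma is standard.

\begin{lemma}\label{irr}
In an irreducible finite-dimensional representation $\sigma$ each $x_i$ acts
either invertibly or by zero. Let $J$ be the set of indices of the first
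kind. Then $q_{ij}^{\dim\sigma}=1$ for $i,j\in J$, so $J$ is a torsion set.

For each torsion set $J$ the corresponding irreducible representations exist
and have dimension $r_J=[\Z^J:\Lambda_J]^{1/2}$. They are obtained from one
of them, $\sigma_J$, by the substitutions $x_i\mapsto t_ix_i$,
$t\in(\C^*)^J$. For $\gamma\in\N^J$ the matrix $\sigma_J(x^\gamma)$ is a
nonzero scalar $c_{J,\gamma}$ if $\gamma\in\Lambda_J$, and it is traceless
otherwise.
\end{lemma}

\pf The kernel of $\sigma(x_i)$ is a subrepresentation, which gives the first
claim. The second follows by taking determinants in the relations.

Let $J$ be a torsion set, and let $T_J$ be the algebra generated by
$x_i^{\pm1}$, $i\in J$. Its centre is spanned by the $x^\gamma$ with
$\gamma\in\Lambda_J$. It is a Laurent polynomial ring, and $(\C^*)^J$ acts
transitively on its characters. The quotient of $T_J$ by a maximal ideal of
the centre is a twisted group algebra of the finite group $\Z^J/\Lambda_J$.
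This algebra is semisimple and has one-dimensional centre, so it is the
algebra of $r_J\times r_J$ matrices. Finally, if $\gamma\notin\Lambda_J$,
then conjugation by some $\sigma_J(x_i)$ multiplies $\sigma_J(x^\gamma)$ by a
scalar different from $1$. \eop

For a torsion set $J$ put
\[
N_J(a;t)=\det\sigma_J\Big(\sum_{\gamma\in\N^J}
\langle a\rangle_\gamma t^\gamma x^\gamma\Big).
\]
In particular, $N_\emptyset=a_0$. By lemma \ref{irr},
\begin{equation}\label{NJ}
N_J(a;t)=a_0^{r_J}\exp\Big(r_J\sum_{0\ne\gamma\in\Lambda_J\cap\N^J}
c_{J,\gamma}\,h_\gamma(a)\,t^\gamma\Big).
\end{equation}
Let $\gamma\in\cZ_0$ and $J=\supp\gamma$. We put $r(\gamma)=r_J$ and define
$N_\gamma$ to be the coefficient of $t^\gamma$ in $N_J$, divided by
$(-1)^{r_J-1}r_Jc_{J,\gamma}$. This is a polynomial in $a$ of degree
$r(\gamma)$ and of weight $\gamma$. For example,
$N_{j\epsilon_i}=\langle a\rangle_{j\epsilon_i}$. By (\ref{NJ}),
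\begin{equation}\label{tri}
N_\gamma=\pm a_0^{r(\gamma)}\big(h_\gamma+Q_\gamma\big),
\end{equation}
where $Q_\gamma$ is a linear combination of products
$h_{\delta_1}\cdots h_{\delta_k}$ with $k\ge2$, $\delta_i\in\cZ_0$ and
$\sum\delta_i=\gamma$.

\begin{proposition}\label{poly}
The algebra $\cR'$ is the polynomial ring in $a_0$ and the $N_\gamma$,
$\gamma\in\cZ_0$. The algebra $\cU$ is the polynomial ring over
$\cR'[a_0^{-1}]$ in the $h_\delta$, $\delta\in\cZ\setminus\cZ_0$.
\end{proposition}

\pf By lemma \ref{irr}, $\cR'$ is generated by the coefficients of all the
series $N_J$. We show by induction on $|J|$ that these coefficients are
polynomials in $a_0$ and the $N_\gamma$.

If $\supp\gamma=J\neq\emptyset$, the coefficient of $t^\gamma$ in $N_J$ is a
multiple of $N_\gamma$ when $\gamma\in\Lambda_J$, and it is zero otherwise,
by (\ref{NJ}). If $\supp\gamma=K$ is a proper subset of $J$, put $t_i=0$ for
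$i\notin K$. Then $N_J$ becomes the determinant of a representation in which
the $x_i$, $i\in K$, are invertible and the other generators vanish. This
determinant is a product of series $N_K$ with rescaled arguments $t$, so the
induction hypothesis applies.

The remaining claims follow from the algebraic independence of $a_0$ and the
$h_\gamma$, since the change of variables (\ref{tri}) is triangular. \eop

\subsection{The criterion.}

\begin{theorem}\label{crit}\hspace*{1cm}
\begin{enumerate}
\item The rings $D_n(A)$ are reduced for all $n$ if and only if $\cZ=\cZ_0$
and the restrictions of the $N_\gamma$, $\gamma\in\cZ$, to the hyperplane
$a_0=0$ are algebraically independent.
\item If a nonzero polynomial $P$ in the $N_\gamma$ is homogeneous of degree
$n+1$ in $a$ and vanishes for $a_0=0$, then $D_n(A)$ is not reduced.
\item If $D_n(A)$ is not reduced, then neither is $D_{n+1}(A)$.
\end{enumerate}
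\end{theorem}

\pf We use propositions \ref{nil} and \ref{poly} throughout.

In (2) the function $P/a_0$ lies in $\cU\cap\cO$ and has degree $n$. It does
not lie in the polynomial ring $\cR'$, because $P$ does not involve the
variable $a_0$. Hence $\cR_n\ne\cR'_n$.

For (3), let $F\in\cR_n\setminus\cR'_n$. Expand $F$ in the variables
$a_0^{\pm1}$, $N_\gamma$ and $h_\delta$ of proposition \ref{poly}. Some
monomial of $F$ contains a negative power of $a_0$ or one of the $h_\delta$.
The same is true of $N_{\epsilon_1}F\in\cR_{n+1}$.

Let us prove (1). If $\delta\in\cZ\setminus\cZ_0$, then
$a_0^{|\delta|}h_\delta$ lies in $\cR$ by (\ref{hgamma}), but not in $\cR'$.
If the $N_\gamma$ are dependent on the hyperplane, they satisfy a homogeneous
relation there, and (2) applies. So both conditions are necessary.

Assume that they hold, and let $F\in\cR$. Since $\cU=\cR'[a_0^{-1}]$, we can
write $a_0^eF=P(a_0,N)$ with a polynomial $P$. Take $e\ge0$ minimal. If
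$e>0$, then $P(0,N)$ vanishes on the hyperplane. By independence $P(0,\cdot)$
is the zero polynomial, so $P$ is divisible by $a_0$. This contradicts the
choice of $e$. Thus $F\in\cR'$. \eop

\section{The reducedness theorem.}

We return to the relations (\ref{rel}). Thus $q_{ij}=q$ for $i<j$, and
$D_n(A)=D_n(d,q)$.

Suppose that $q$ has finite order $l\ge2$. For a one-element set $J$ we have
$r_J=1$. For a two-element set we have $\Lambda_J=l\Z^J$. For
$J=\{i<j<k\}$ the lattice $\Lambda_J$ is given by
\begin{equation}\label{lat}
\gamma_i\equiv-\gamma_j\equiv\gamma_k\pmod l .
\end{equation}
In the last two cases $r_J=l$, and every nonzero
$\gamma\in\Lambda_J\cap\N^J$ satisfies $|\gamma|\ge l$.

\begin{lemma}\label{diff}
Let $q$ have order $l\ge2$, and let the support of $\gamma\in\cZ$ have two or
three elements. Then for $v\in A_1$ and $b\in A$
\[
\frac d{ds}\Big|_{s=0}N_\gamma(v+sb)=\langle v^{l-1}b\rangle_\gamma .
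\]
\end{lemma}

\pf Put $J=\supp\gamma$. Let $M$ and $B$ be the $l\times l$ matrices obtained
from $v$ and $b$ by substituting $t_i\sigma_J(x_i)$ for $x_i$. By lemma
\ref{irr}, $\tr M^k=0$ for $0<k<l$. Hence the characteristic polynomial of
$M$ has no terms other than the leading and the constant one. The adjugate
matrix of $M$ is therefore $(-1)^{l-1}M^{l-1}$, and the derivative of
$\det(M+sB)$ at $s=0$ is $(-1)^{l-1}\tr M^{l-1}B$. The coefficient of
$t^\gamma$ in this expression equals
$(-1)^{l-1}l\,c_{J,\gamma}\langle v^{l-1}b\rangle_\gamma$. \eop

\begin{theorem}\label{main}
Suppose that $d\le3$, or that $q=1$, or that $q$ is not a root of unity. Then
$D_n(d,q)$ is reduced for every $n$.
\end{theorem}

\pf We check the conditions of theorem \ref{crit}(1).

If $q=1$, then $\cZ=\cZ_0$ consists of all nonzero $\gamma$, and
$N_\gamma=\langle a\rangle_\gamma$. These are independent coordinates on the
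hyperplane, so we recover the theorem of \cite{Dom,V1}.

Let $q$ not be a root of unity. If $\gamma\in\cZ$ and $i$ is the least
element of its support, then $q^{|\gamma|-\gamma_i}=1$. Hence $\gamma$ is a
multiple of $\epsilon_i$. Again $\cZ=\cZ_0$, and the $N_\gamma$ are
independent coordinates.

It remains to treat $q$ of order $l\ge2$ and $d\le3$. Here $\cZ=\cZ_0$. The
functions $N_\gamma$ for $d<3$ are among those for $d=3$, so we take $d=3$.
Let $\Lambda\subset\Z^3$ be the lattice (\ref{lat}), and put
\[
\kappa_k=(k,\,l-k,\,k),\qquad\beta_k=(1,0,k),\qquad 1\le k\le l-1 .
\]
Every point of $\Lambda\cap\N^3$ has a unique expression as $l\delta$ or as
$\kappa_k+l\delta$, with $\delta\in\N^3$. The set $\cZ$ consists of the points
$j\epsilon_i$, $j\ge1$, and of the set $\cZ_*$ of those points of
$\Lambda\cap\N^3$ which do not lie on the coordinate axes.

We compute the differentials of the $N_\gamma$ at the point $v=x_1+x_2+x_3$
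of the hyperplane.

\begin{lemma}\label{one}
The element $v^{l-1}x_i$ contains exactly one monomial with exponent in
$\Lambda$, namely $x_i^l$. The element $v^{l-1}x^{\beta_k}$ also contains
exactly one such monomial, namely $x^{\kappa_k}$.
\end{lemma}

\pf The coefficients of $v^{l-1}$ are $q^{-1}$-multinomial coefficients with
upper index $l-1$. They are all nonzero, since $q^j\ne1$ for $0<j<l$. Hence
$v^{l-1}x^\beta$ contains precisely the monomials $x^\gamma$ with
$\gamma-\beta\in\N^3$ and $|\gamma|=|\beta|+l-1$.

The points of $\Lambda\cap\N^3$ with $|\gamma|=l$ are the $l\epsilon_j$, and
$l\epsilon_j-\epsilon_i\in\N^3$ only for $j=i$. The only point of
$\Lambda\cap\N^3$ with $|\gamma|=l+k$ is $\kappa_k$, and
$\kappa_k-\beta_k\in\N^3$. \eop

To each $\gamma\in\cZ$ we now assign a monomial $b_\gamma\in A_+$:
\[
b_\gamma=
\begin{cases}
x_i^j, & \gamma=j\epsilon_i,\\
x_i\,x^{\gamma-l\epsilon_i}, & \gamma=l\delta\in\cZ_*,\quad
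i=\min\supp\gamma,\\
x^{\beta_k}x^{l\delta}, & \gamma=\kappa_k+l\delta .
\end{cases}
\]
The monomials $x^{l\delta}$ are central, and their exponents lie in
$\Lambda$. By lemma \ref{one}, for $\gamma\in\cZ_*$ the only monomial of
$v^{l-1}b_\gamma$ with exponent in $\Lambda$ is $x^\gamma$. By lemma
\ref{diff}, for $\gamma,\gamma'\in\cZ_*$ we therefore have
\[
d_vN_{\gamma'}(b_\gamma)\ne0\iff\gamma'=\gamma .
\]
For $\gamma\in\cZ_*$ the monomial $b_\gamma$ involves at least two
generators, so $d_vN_{j\epsilon_i}(b_\gamma)=0$. Finally, the matrix
$d_vN_{j\epsilon_i}(x_{i'}^{j'})$ is the identity matrix.

Thus the matrix $\big(d_vN_{\gamma'}(b_\gamma)\big)$ is block triangular, and
its two diagonal blocks are diagonal matrices with nonzero entries. Any
finitely many of the differentials $d_vN_\gamma$ are consequently linearly
independent on $A_+$. Hence the $N_\gamma$ are algebraically independent on
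the hyperplane $a_0=0$. \eop

\section{Explicit bases, relations and generators.}

For a finite multiset $\mu=\{\gamma^{(1)},\dots,\gamma^{(k)}\}$ of elements
of $\cZ_0$ put
\[
r(\mu)=\sum_ir(\gamma^{(i)}),\qquad N^\mu=\prod_iN_{\gamma^{(i)}} .
\]

\begin{theorem}\label{basis}
For any parameters $q_{ij}$, the products
$\tr X^{\gamma^{(1)}}\cdots\tr X^{\gamma^{(k)}}$ with $r(\mu)\le n$ form a
basis of the quotient of $D_n(A)$ by its nilradical. The multigraded Hilbert
series of this quotient is the coefficient of $z^n$ in
\[
\frac1{1-z}\prod_{\gamma\in\cZ_0}\frac1{1-z^{r(\gamma)}t^\gamma}.
\]
Under the assumptions of theorem \ref{main}, both statements hold for
$D_n(d,q)$ itself.
\end{theorem}

\pf By propositions \ref{nil} and \ref{poly}, the graded dual of the quotient
has the basis $a_0^{n-r(\mu)}N^\mu$, $r(\mu)\le n$. This gives the Hilbert
series. Let $\lambda_\mu$ be the functional corresponding to such a basis
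element. By (\ref{tri}), $\Phi_{\lambda_\mu}$ equals $\pm h^\mu$ plus
monomials with more than $k$ factors. By (\ref{Phi}), the matrix
$\lambda_\mu(p^{\mu'})$, with $r(\mu),r(\mu')\le n$, is triangular with
nonzero diagonal when the multisets are ordered by the number of their
elements. It splits into finite blocks according to weight, and the claim
follows. \eop

For $d=2$ and $q$ of order $l\ge2$ this gives formula (\ref{hilb2}).

\begin{remark}
Under the assumptions of theorem \ref{main} the relations among the traces
can be written down as well. Put $a_0=1$, express the $h_\gamma$ through the
$N_\gamma$, and expand
\[
\exp\sum_\gamma h_\gamma p_\gamma=\sum_\mu m_\mu N^\mu,\qquad m_\mu\in S .
\]
The elements $m_\mu$ form the basis of $S$ which is dual to the basis
$N^\mu$ of $S^\vee$. Hence {\em the $m_\mu$ with $r(\mu)>n$ form a basis of
$\ker\pi_n$.}

For $d=2$ and $q$ of order $l\ge2$ the substitution is as follows. Normalize
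$\sigma_{\{1,2\}}$ so that $x_1^l$ and $x_2^l$ act by $1$, and put
$f_i=1+\sum_{j\ge1}N_{j\epsilon_i}t_i^j$. Then $h_{j\epsilon_i}$ is the
coefficient of $t_i^j$ in $\log f_i$, and $h_{(l\alpha,l\beta)}$ is the
coefficient of $t_1^{l\alpha}t_2^{l\beta}$ in
\[
\frac1l\log\Big(\prod_{\zeta^l=1}f_1(\zeta t_1)+\prod_{\zeta^l=1}f_2(\zeta t_2)-1
+(-1)^{l-1}l\sum_{\alpha,\beta\ge1}N_{(l\alpha,l\beta)}
t_1^{l\alpha}t_2^{l\beta}\Big).
\]
\end{remark}

\begin{theorem}\label{gens}
Let $d\le3$, and let $q$ have order $l\ge2$. The ring $D_n(d,q)$ is minimally
generated by the traces $\tr X_i^j$, $1\le j\le n$, together with the traces
$\tr X^\gamma$, where $\gamma\in\cZ$ does not lie on a coordinate axis and
\[
l\,\big\lfloor|\gamma|/l\big\rfloor\le n .
\]
\end{theorem}

\pf Let $\mathfrak m$ be the augmentation ideal of $D_n(d,q)$. The space
$\mathfrak m/\mathfrak m^2$ is a multigraded quotient of $H$, and the
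components of $H$ are the lines $\C p_\gamma$. Hence the traces
$\tr X^\gamma$ which do not lie in $\mathfrak m^2$ form a minimal generating
set. Now $\tr X^\gamma\notin\mathfrak m^2$ exactly when the functional
$\lambda$ with $\Phi_\lambda=h_\gamma$ factors through $\pi_n$. By theorem
\ref{dual} this means that $h_\gamma$ has a pole of order at most $n$ at
$a_0=0$.

By (\ref{hgamma}), the order of the pole is the largest $m$ for which
$\langle b^m\rangle_\gamma$ is not identically zero on $A_+$. For
$\gamma=j\epsilon_i$ it equals $j$.

Let $J=\supp\gamma$ have at least two elements. We may assume that $d=3$. By
(\ref{NJ}), $h_\gamma$ is a multiple of the coefficient of $t^\gamma$ in
$\log(N_J/a_0^l)$. Every nonconstant term of $N_J/a_0^l$ has total degree at
least $l$ in $t$ and a pole of order at most $l$. Therefore the order of the
pole of $h_\gamma$ is at most $m=l\lfloor|\gamma|/l\rfloor$.

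To see that this order is attained, take $v=x_1+x_2+x_3$. By the
$q$-multinomial formula, $v^l=x_1^l+x_2^l+x_3^l$. If $\gamma=l\delta$, then
$\langle v^m\rangle_\gamma$ is an ordinary multinomial coefficient, so it is
nonzero. If $\gamma=\kappa_k+l\delta$, then $m=l+l|\delta|$. Since
$\langle\cdot\rangle_\gamma$ vanishes on commutators,
\[
\frac d{ds}\Big|_{s=0}\big\langle(v+sx^{\beta_k})^m\big\rangle_\gamma
=m\,\big\langle v^{l-1}x^{\beta_k}\,(x_1^l+x_2^l+x_3^l)^{|\delta|}
\big\rangle_\gamma ,
\]
and this is nonzero by lemma \ref{one}. \eop

For $d=2$ the number of generators is thus
$2n+\binom{\lfloor n/l\rfloor}2$. For anticommuting $6\times6$ matrices they
are the twelve traces $\tr X_i^j$, $j\le6$, and $\tr X_1^2X_2^2$,
$\tr X_1^4X_2^2$, $\tr X_1^2X_2^4$.

\section{Nilpotent invariants and the classification theorem.}

\begin{theorem}\label{nonred}
Let $d\ge4$, and let $q$ have order $l\ge2$. Then $D_n(d,q)$ is not reduced
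for any $n\ge2l-2$.
\end{theorem}

\pf Write $N_i$ for $N_{\epsilon_i}$. For $i<j<k$ write $N_{ijk}$ for
$N_\gamma$ with $\gamma=\epsilon_i+(l-1)\epsilon_j+\epsilon_k$; this $\gamma$
lies in $\cZ$ by (\ref{lat}). Consider
\[
P=N_1N_2^{l-2}N_{234}-N_2^{l-1}N_{134}+N_3^{l-1}N_{124}
-N_3^{l-2}N_4N_{123}.
\]
It is a nonzero polynomial in the $N_\gamma$, homogeneous of degree $2l-1$ in
$a$. By assertions (2) and (3) of theorem \ref{crit}, it suffices to show
that $P$ vanishes for $a_0=0$.

Let $a_0=0$, and let $v=\sum v_ix_i$ and $w$ be the components of $a$ of
weights $1$ and $2$. Then $N_i(a)=v_i$, and by continuity we may assume that
all $v_i$ are nonzero. The elements $y_i=v_ix_i$ satisfy the same relations
as the $x_i$. Write $w=\sum_{i\le j}w_{ij}y_iy_j$.

\begin{lemma}\label{cob}
There are constants $\alpha,\alpha'$, depending only on $q$, such that for
all $i<j<k$
\[
N_{ijk}(a)=v_iv_j^{l-1}v_k
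\big(\alpha\,(w_{ij}-w_{ik}+w_{jk})+\alpha'w_{jj}\big).
\]
\end{lemma}

\pf The polynomial $N_{ijk}$ has degree $l$ and total weight $l+1$. For
$a_0=0$ it is therefore of degree $l-1$ in $v$, linear in $w$, and
independent of the other components of $a$. By lemma \ref{diff},
\[
N_{ijk}(a)=\langle v^{l-1}w\rangle_\gamma
=v_iv_j^{l-1}v_k
\big(\alpha_1w_{ij}+\alpha_2w_{ik}+\alpha_3w_{jk}+\alpha'w_{jj}\big).
\]
The constants here are computed in the algebra generated by $y_i,y_j,y_k$, so
they do not depend on the triple.

If $w=[y,v]$ with $y\in A_1$, then $v^{l-1}w=[v^{l-1}y,v]$ is a commutator,
and the expression above must vanish. For $y=y_i$ we have
$w_{ij}=w_{ik}=1-q^{-1}$ and $w_{jk}=w_{jj}=0$. Hence
$\alpha_1+\alpha_2=0$. For $y=y_k$ we have $w_{ik}=w_{jk}=q^{-1}-1$ and
$w_{ij}=w_{jj}=0$. Hence $\alpha_2+\alpha_3=0$. \eop

Put $M_{ijk}=N_{ijk}(a)/(v_iv_j^{l-1}v_k)$. Then
\[
P(a)=v_1v_2^{l-1}v_3^{l-1}v_4\,(M_{234}-M_{134}+M_{124}-M_{123}).
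\]
By lemma \ref{cob}, each $w_{ij}$ which occurs in the last factor occurs
twice, with opposite signs. Hence $P(a)=0$. \eop

\begin{remark}
For four anticommuting $2\times2$ matrices, the invariant
\[
\tr X_1\cdot\tr X_2X_3X_4
\]
is nilpotent and nonzero. Indeed, by (\ref{Phi}) and (\ref{tri}) the
functional $P/a_0$ does not vanish on it. On the other hand, at a complex
point with $\tr X_2X_3X_4\ne0$ the representation is irreducible, so $X_2$ is
invertible and $\tr X_1=0$.
\end{remark}

For $n=1$ and $q\ne1$ the ring $D_1(d,q)$ is the coordinate ring of the union
of the coordinate axes, so it is reduced. Together with theorems \ref{main}
and \ref{nonred} this gives the classification.

\begin{theorem}\label{class}\hspace*{1cm}
\begin{enumerate}
\item The ring $D_n(d,q)$ is reduced for all $n$ if and only if $d\le3$, or
$q=1$, or $q$ is not a root of unity.
\item The ring $D_n(d,-1)$, $n\ge1$, is reduced if and only if $d\le3$ or
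$n=1$.
\end{enumerate}
\end{theorem}

For three matrices the order of the indices in (\ref{rel}) matters. The
cyclic relations
\begin{equation}\label{cyc}
x_1x_2=qx_2x_1,\qquad x_2x_3=qx_3x_2,\qquad x_3x_1=qx_1x_3,
\end{equation}
which describe the vacua of a marginal deformation of $\mathcal N=4$
Yang--Mills theory \cite{BJL}, lead to a different answer.

\begin{proposition}
Let $A$ be defined by (\ref{cyc}), and let $n\ge2$. Then $D_n(A)$ is reduced
if and only if $q=\pm1$.
\end{proposition}

\pf For $q=\pm1$ this is theorem \ref{main}. Let $q\ne\pm1$. The point
$\gamma=(1,1,1)$ lies in $\cZ$. By (\ref{hgamma}), $h_\gamma$ has a pole of
order at most $3$, and its term of order $3$ is
$c\,h_{\epsilon_1}h_{\epsilon_2}h_{\epsilon_3}$ for some constant $c$. Hence
\[
F=a_0^2\,(h_\gamma-c\,h_{\epsilon_1}h_{\epsilon_2}h_{\epsilon_3})\in\cR_2 .
\]
By lemma \ref{irr}, in an irreducible representation of dimension at most $2$
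at most one generator acts nontrivially. So the elements of $\cR'_2$ involve
only $a_0$ and the $h_{j\epsilon_i}$, and $F\notin\cR'_2$. It remains to
apply proposition \ref{nil} and theorem \ref{crit}(3). \eop

\end{document}
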